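\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}\def\FF{{\mathbb F}}
\def\cO{{\mathcal O}}\def\cC{{\mathcal C}}\def\cE{{\mathcal E}}\def\cU{{\mathcal U}}
\def\Kum{{\mathrm{Kum}}}\def\End{{\mathcal End}}
\def\fsl{\mathfrak{sl}}\def\fh{\mathfrak h}
\def\la{\langle}\def\ra{\rangle}
\def\sE{\mathsf E}\def\sL{\mathsf L}\def\sH{\mathsf H}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\Pf}{Pf}
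\DeclareMathOperator{\tr}{tr}

\title{Coble quadrics for all pointed curves of genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a point $p$ on a smooth genus three curve $C$, Hecke lines map the moduli space $\SU_C(2,\cO(p))$ to $G(2,8)$. Benedetti, Bolognesi, Faenzi and Manivel proved that when $(C,p)$ is general, the image is the singular locus of a unique quadratic section, the Coble quadric. We settle the question for every pair $(C,p)$: the statement holds, even scheme-theoretically, if and only if $C$ is a plane quartic and $p$ lies on none of its bitangents. In all these cases the quadric is self-dual. We give its equation and a modular interpretation, and we describe what happens for the remaining pairs. As an application, we identify the Pfaffian loci of every stable four-form in eight variables.
\end{abstract}

\maketitle

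\section{Introduction}

The Kummer threefold of a smooth plane quartic $C$ is the singular locus of a unique quartic hypersurface $\cC\subset\PP^7$. This goes back to Coble (\cite{Cob}, see also \cite{Bea03}), and Narasimhan and Ramanan recognized $\cC$ as the moduli space $\SU_C(2)$ of semistable rank two bundles with trivial determinant \cite{NR}. Neither result requires the quartic curve to be general.

The moduli space of odd degree parametrizes lines in $\cC$. More precisely, for any genus three curve $C$ and any $p\in C$, Hecke modifications at $p$ define a morphism \cite{Bea91}
$$\varphi_p:\SU_C(2,\cO_C(p))\longrightarrow G=G(2,8),$$
whose image we denote by $D_p$. Benedetti, Bolognesi, Faenzi and Manivel discovered that Coble's theorem has an analogue for $D_p$ \cite{BBFM}. Following \cite{GSW}, they start from a general four-form $v$ in eight variables, which defines two Pfaffian loci $D(v)\subset Q(v)\subset G$. They show that $D(v)$ is one of the $D_p$, and that $Q(v)$ is the only quadratic section singular along it \cite[Theorems 4.8 and 5.1]{BBFM}. A deformation argument then produces such a \emph{Coble quadric} for a general pair $(C,p)$ \cite[Theorem 5.14]{BBFM}. This argument does not tell which pairs are general, and it provides no equation. Self-duality \cite[Theorem 5.15]{BBFM} and an explicit equation \cite[Proposition 6.7]{Gopel} were obtained for the Pfaffian quadrics $Q(v)$, which form a family of codimension one.

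Our purpose is to treat all pointed curves. Let us call $p$ \emph{special} if $K_C\sim 2p+2c$ for some $c\in C$. On a plane quartic the special points are the contact points of the $28$ bitangents, hyperflexes included. On a hyperelliptic curve every point is special. Our main result is the following (Theorems \ref{exist}, \ref{unique}, \ref{sing}, \ref{dual} and \ref{hyper} below).

\begin{theorem}\label{main}
Let $C$ be a smooth genus three curve and $p\in C$. Then $D_p$ is the singular locus of a quadratic section of $G$ if and only if $p$ is not special.

More precisely, unless $C$ is hyperelliptic and $p$ is a Weierstrass point, there is a unique quadratic section $Q_p$ whose singular locus contains $D_p$, and:
\begin{enumerate}
\item if $p$ is not special, $\varphi_p$ is an isomorphism onto the singular scheme of $Q_p$, and $Q_p$ is Grassmannian self-dual;
\item if $p$ is a special point of a plane quartic, $Q_p$ is a double hyperplane section;
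\item if $C$ is hyperelliptic, $Q_p$ is the variety of lines tangent to a smooth quadric in $\PP^7$.
\end{enumerate}
For a hyperelliptic Weierstrass point uniqueness fails, and all the quadratic sections singular along $D_p$ are singular along a sevenfold.
\end{theorem}

There is no other genus in which $\varphi_p$ can be an isomorphism onto the singular scheme of a quadratic section (Remark \ref{genus}).

The proof uses neither four-forms nor computer calculations. It starts from a direct construction of $Q_p$, which also provides the modular interpretation asked for in \cite[Section 5.3]{BBFM} (Theorem \ref{exist} and Corollary \ref{modular}).

\begin{theorem}
Let $C$ be a smooth plane quartic, and let $2p+p'+p''$ be the divisor cut out by the tangent line at $p$. The line joining two distinct points $E,E'$ of $\SU_C(2)$ belongs to $Q_p$ if and only if $\Hom(E,E'(p+p'))\ne0$. Such lines are dense in $Q_p$.
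\end{theorem}

We obtain two equations for $Q_p$: one in terms of theta functions (formula \eqref{defB}), and one in terms of the $56$ lines of the del Pezzo surface associated with $C$ (Theorem \ref{dP}). The second one allows us to return to four-forms, and to replace the generality assumption in \cite[Theorems 4.8 and 5.1]{BBFM} by stability (Theorem \ref{fourform}).

\begin{theorem}
For every $\SL_8$-stable four-form $v$ there is a smooth plane quartic $C$ with an ordinary flex $p$ such that, in suitable coordinates, $Q(v)=Q_p$ and $D(v)=D_p\simeq\SU_C(2,\cO_C(p))$ as schemes. Every ordinary flex of every smooth plane quartic occurs.
\end{theorem}

Section 2 collects classical facts on theta functions and Hecke lines. In Section 3 we construct $Q_p$ from the theta divisor of a tensor product, and prove its uniqueness by restricting to the secants of the Kummer threefold. In Section 4 we view $Q_p$ as a quadric bundle over $\PP^7$. When $p$ is not special its discriminant is the cube of the Coble quartic, from which we deduce its singular scheme and its self-duality. Section 5 is devoted to del Pezzo surfaces and four-forms, and Section 6 to hyperelliptic curves.

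\section{Theta functions and Hecke lines}

We work over $\CC$. We fix a symplectic basis of $H_1(C,\ZZ)$, so that $J=\Pic^0(C)=\CC^3/(\ZZ^3+\tau\ZZ^3)$, and we use the same letter for a vector of $\CC^3$ and for the line bundle it defines. Our reference for theta functions is \cite{Fay}.

\subsection{The Heisenberg group}
We identify a characteristic $m=(m',m'')\in\FF_2^3\times\FF_2^3$ with the point $(\tau m'+m'')/2$ of $J[2]$. Its parity is $|m|=m'\cdot m''$, and the Weil pairing is $\chi(m,n)=(-1)^{|m+n|+|m|+|n|}$. Let $\theta_m$ be the theta function with characteristic $m$, and $\theta=\theta_0$. We denote by $\kappa_m$ the theta characteristic such that $\theta_m(a)=0$ if and only if $h^0(\kappa_m\otimes a)>0$.

Let $V$ be the vector space with basis $(\mathbf 1_\sigma)_{\sigma\in\FF_2^3}$, and $G=G(2,V)$. We identify $V$ with its dual by $\la x,y\ra=\sum x_\sigma y_\sigma$. Define bilinear forms $b_m$ and matrices $P_m$ by
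$$b_m(x,y)=\la x,P_my\ra=\sum_\sigma(-1)^{\sigma\cdot m''}x_\sigma y_{\sigma+m'}.$$
The $P_m$ are orthogonal of determinant one, $P_m^2=(-1)^{|m|}$, and $P_mP_n=\chi(m,n)P_nP_m=\pm P_{m+n}$. In particular $b_m(P_nx,P_ny)=\chi(m,n)b_m(x,y)$. The $b_m$ with $m$ even form a basis of $S^2V^\vee$, and those with $m$ odd a basis of $\wedge^2V^\vee$. Since the $P_m$ are mutually orthogonal for the trace form,
\begin{equation}\label{fierz}
\sum_m b_m(x,y)\,b_m(x',y')=8\la x,x'\ra\la y,y'\ra .
\end{equation}
For $n$ odd, apply this to $(x',y')=(P_nx,P_ny)$ and to $(P_ny,P_nx)$, and subtract. We get the Pl\"ucker relation
\begin{equation}\label{plucker}
\sum_{m\ \mathrm{odd}}\chi(m,n)\,b_m(x,y)^2=4\,b_n(x,y)^2 .
\end{equation}

Let $k(a)\in V$ be the vector of second order theta functions at $a$. The map $k$ embeds $J/\pm1$ in $\PP(V)$ as the Kummer threefold $\Kum$, and $k(a+m)$ is proportional to $P_mk(a)$. The addition formula reads
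\begin{equation}\label{add}
b_m(k(a),k(b))=\theta_m(a+b)\,\theta_m(a-b).
\end{equation}
The functions $\theta_m(2a)$ being independent, the quadrics containing $\Kum$ are spanned by the even $b_m$ with $\theta_m(0)=0$. If $C$ is not hyperelliptic there are none, so that \emph{a biquadratic form on $V\times V$ is determined by its values at the points $(k(a),k(b))$}.

Note also that $\Kum$ contains no line. Indeed, the preimage of a line would be a curve of degree one with respect to $\Theta$, hence an elliptic curve splitting off from the principally polarized variety $J$.

\subsection{Hecke lines}
The theta map $\vartheta:\SU_C(2)\to\PP(V)=|2\Theta|$ sends $a\oplus a^{-1}$ to $[k(a)]$. If $C$ is not hyperelliptic, it identifies $\SU_C(2)$ with the Coble quartic $\cC=\{f=0\}$, and the stable locus with the smooth locus $\cC^s=\cC\smallsetminus\Kum$ \cite{NR}. At a smooth point of $\Kum$ the Hessian of a local equation of $\cC$ has rank four (\cite{Las}, \cite[Section 2.2]{Pau}).

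Write $M_p=\SU_C(2,\cO_C(p))$. For $F\in M_p$, the subsheaves $E\subset F$ with $F/E\simeq\cO_p$ are semistable with trivial determinant. They are parametrized by a $\PP^1$, which $\vartheta$ maps isomorphically onto a line of $\PP(V)$. This is the \emph{Hecke line} $\varphi_p(F)$ \cite[Section 3]{Bea91}. Thus the variety $H_p$ of pairs $(F,E)$ is the pull-back by $\varphi_p$ of the universal line over $G$.

Conversely, if $E$ is stable, each line in the fiber $E_p$ defines a stable bundle $F$ with $E\subset F\subset E(p)$. In a local frame, and with a local coordinate $z$ at $p$, we can write $E=\la s_1,s_2\ra$ and $F=\la s_1/z,s_2\ra$, and the Hecke curve is $t\mapsto\la s_1,s_2+ts_1/z\ra$. Hence the tangent directions of these curves at $E$ are the images of the nilpotent elements under the coboundary map
$$\delta_p:\fsl(E_p)\longrightarrow H^1(\End_0E),$$
whose kernel is $H^0(\End_0E(p))$ (compare \cite{Hwa}). The next lemma is well known; see \cite{OPP} for related statements.

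\begin{lemma}\label{hecke}
\begin{enumerate}
\item For general $F\in M_p$, all the bundles $E\subset F$ as above are stable.
\item For general $(a,c)\in J\times C$, the line joining $k(a)$ to $k(a+c-p)$ belongs to $D_p$.
\item If $C$ is not hyperelliptic, $\delta_p$ is injective for every stable $E$. So the lines of $D_p$ through $x\in\cC^s$ form a smooth conic, spanning a three-dimensional space $\Pi_x\subset T_x\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If some $E$ is not stable, $F$ is an extension of $a^{-1}(p)$ by some $a\in J$. Such bundles depend on at most $3+2<6$ parameters.

(2) Let $a'=a^{-1}(p-c)$, and choose $F\supset a\oplus a'$ with quotient $\cO_c$, such that $a$ and $a'$ are saturated in $F$. A subbundle of positive degree would meet $a\oplus a'$ in a subsheaf of nonnegative degree, hence in $a$ or $a'$, which is impossible. So $F\in M_p$. Its Hecke line passes through a bundle containing $a$ and a bundle containing $a'$.

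(3) If $\phi\in H^0(\End_0E(p))$, then $\det\phi\in H^0(\cO_C(2p))$ is constant, so $\phi$ has a constant eigenvalue $\lambda$. If $\phi-\lambda:E\to E(p)$ had rank one, the degree of its image would lie strictly between $0$ and $1$ by stability. Therefore $\phi=\lambda$, and $\phi=0$ since it is traceless.
\end{proof}

\subsection{Quadratic sections}
Since $S^2(S^2V^\vee)=S^4V^\vee\oplus S_{22}V^\vee$, a section of $\cO_G(2)$ is the same as a symmetric biquadratic form $B(x,y)$ with $B(x,x)=0$. The line spanned by $x$ and $y$ is a singular point of $\{B=0\}$ if and only if $\partial_xB=\partial_yB=0$ at $(x,y)$.

For $x\neq0$ we view $B_x=B(x,\cdot)$ as a quadratic form on $V/\CC x$, and also as the map $V/\CC x\to x^\perp$ given by $y\mapsto\frac12\partial_yB(x,y)$. Its kernel contains every singular line through $x$. The $B_x$ define a quadratic form on $T_{\PP(V)}(-1)$ with values in $\cO(2)$, whose discriminant has degree $14-2=12$.

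\section{A quadric from tensor products}

In Sections 3 to 5 the curve $C$ is not hyperelliptic. We write $K_C\sim2p+p'+p''$, so that $p$ is special if and only if $p'=p''$.

\subsection{Construction}
Let $L=\cO_C(p+p')$, choose $e\in\CC^3$ with $L=\kappa_0\otimes e$, and set
\begin{equation}\label{defB}
B(x,y)=\frac18\sum_{m\ \mathrm{even}}\frac{\theta_m(2e)}{\theta_m(0)}\,b_m(x,x)\,b_m(y,y).
\end{equation}
For $x=k(a)$, the coefficient of $\frac18b_m(y,y)$ is $\theta_m(2e)\theta_m(2a)=b_m(k(a+e),k(a-e))$. Hence \eqref{fierz} and \eqref{add} give
\begin{equation}\label{BK}
B(k(a),y)=\la k(a+e),y\ra\la k(a-e),y\ra,\qquad B(k(a),k(b))=\prod_{\pm,\pm}\theta(e\pm a\pm b).
\end{equation}

\begin{theorem}\label{exist}
The form $B$ defines a quadratic section $Q_p$ of $G$, which is singular along $D_p$. If $p$ is special, then $L=\kappa_m$ for an odd $m$, and $B$ is proportional to $b_m^2$.
\end{theorem}

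We first interpret $B$ on $\cC\times\cC$. Recall that the moduli space of semistable bundles of rank four and slope two carries a Cartier divisor, the generalized theta divisor, supported on the bundles with a nonzero section. On any family of bundles it pulls back to the divisor of the determinant of cohomology \cite{DN}.

\begin{lemma}\label{tensor}
The divisor of $B$ on $\cC\times\cC$ is the pull-back of the generalized theta divisor by $(E,E')\mapsto E^\vee\otimes E'\otimes L$.
\end{lemma}

\begin{proof}
By \eqref{BK} the two divisors have the same pull-back to $J\times J$. Since $\Pic(\cC)=\ZZ\cO(1)$ \cite{DN}, the second one also has bidegree $(2,2)$, so it is cut out by a biquadratic form. This form is proportional to $B$ on $\Kum\times\Kum$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $\ell=\varphi_p(F)$ be a general Hecke line; it lies in $\cC^s$ by Lemma \ref{hecke}. Let $[x],[y]\in\ell$ correspond to $E,E'\subset F$, and put $N=E^\vee\otimes E'\otimes L$. The inclusions $E\subset F\subset E'(p)$ and $E'\subset F\subset E(p)$ give nonzero elements
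$$\alpha\in\Hom(E,E'(p+p'))=H^0(N),\qquad \beta\in\Hom(E',E(p+p''))=H^1(N)^\vee .$$
The composition $\alpha\beta:E'\to E'\otimes K_C$ is the multiplication by a one-form.

Let us deform $E'$ in a direction $\xi\in H^1(\End_0E')$. The cohomology of the resulting family is computed by a square matrix of size $h^0(N)$, which vanishes at the origin and whose linear part is the cup product with $\xi$. By Lemma \ref{tensor}, its determinant is $B$ up to a unit. If $h^0(N)\ge2$ this determinant has no linear term. If $h^0(N)=1$ the linear term is $\tr(\xi\alpha\beta)\in H^1(K_C)$, which is zero since $\xi$ is traceless. In both cases $\partial_yB(x,y)$ is a multiple of $df_y$.

Now fix $x$ and let $y$ move. We have shown that the section $\partial_yB(x,y)$ of $V^\vee\otimes\cO_\ell(1)$ takes values in the line subbundle spanned by $df$. As $df$ is cubic and does not vanish on $\ell$, this subbundle is $\cO_\ell(-2)$. Therefore $\partial_yB(x,y)=0$ for all $x,y$ in $\ell$, and $\partial_xB(x,y)=0$ by symmetry.

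Taking $x=y$, we see that the partial derivatives of $B(x,x)$ vanish on the general Hecke lines, hence on $\cC$. Being cubics, they are zero. So $B(x,x)=0$, and $B$ defines a quadratic section, singular along $D_p$. Finally, if $p'=p''$ then $L=\kappa_m$ for an odd $m$, and by \eqref{add} and \eqref{BK} the forms $B$ and $b_m^2$ have the same divisor on $J\times J$.
\end{proof}

\begin{coro}\label{modular}
The line joining two distinct points $E,E'\in\cC$ belongs to $Q_p$ if and only if $\Hom(E,E'(p+p'))\neq0$. Such lines are dense in $Q_p$.
\end{coro}

\begin{proof}
The first claim is Lemma \ref{tensor}. A line meeting $\cC$ in a single point either meets $\Kum$, or is an inflectional tangent at a point of $\cC^s$. These families have dimension $9$ and at most $10$, while $Q_p$ has pure dimension $11$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{unique}
For every $p\in C$, the only quadratic section of $G$ singular along $D_p$ is $Q_p$.
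\end{theorem}

For $c\in C$, the theta divisor $\Theta_c=C^{(2)}-p-c\subset J$ is smooth and contains the curve $C-p$.

\begin{lemma}\label{double}
An effective symmetric divisor $Z\subset J$, algebraically equivalent to $2\Theta$ and singular along $C-p$, is equal to $\Theta_{p'}+\Theta_{p''}$.
\end{lemma}

\begin{proof}
The Abel map $\pi:C^{(3)}\to J$, $A\mapsto K_C-A-p$, is the blow-up of $C-p$. Let $\cE$ be the exceptional divisor. Then $\pi^*\Theta_c=X_c+\cE$, where $X_c=c+C^{(2)}$. So $\pi^*Z-2\cE$ is effective and algebraically equivalent to $2X_c$. Its pull-back to $C^3$ is the divisor of a section of $N\boxtimes N\boxtimes N$, for a line bundle $N$ of degree two. Thus $N=\cO_C(c+c')$ is effective. Since $h^0(N)=1$ we get $\pi^*Z-2\cE=X_c+X_{c'}$, that is, $Z=\Theta_c+\Theta_{c'}$.

Now $-\Theta_c=C^{(2)}-(K_C-p-c)$. The symmetry of $Z$ therefore means that $K_C\sim2p+c+c'$, or that $K_C\sim2p+2c\sim2p+2c'$. In both cases $c+c'=p'+p''$.
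\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $B'=\sum c_{mn}b_mb_n$, with $m,n$ odd, be singular along $D_p$. By \eqref{add} we have $B'(k(a),k(b))=\Psi(a+b,a-b)$, where
$$\Psi(u,w)=\sum c_{mn}\,\theta_m(u)\theta_n(u)\,\theta_m(w)\theta_n(w).$$
Let $T_\eta$ be the span of the $\theta_m\theta_n$ with $m,n$ odd and $m+n=\eta$. It consists of even functions. The spaces $T_\eta$ have distinct factors of automorphy, so they are in direct sum, and $\Psi\in\bigoplus_\eta S^2T_\eta$. Let $T'_\eta\subset T_\eta$ be the subspace of functions vanishing doubly along $C-p$.

By Lemma \ref{hecke}(2), $\Psi$ vanishes doubly where $w\in C-p$. Hence it lies in $\bigoplus T_\eta\otimes T'_\eta$, and by symmetry in $\bigoplus S^2T'_\eta$. This space has dimension at most one by Lemma \ref{double}. Since $\Psi$ determines $B'$, we are done.
\end{proof}

\section{The singular locus}

In this section $p$ is not special. Equivalently, $2e=p'-p''$ is nonzero in $J$.

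\begin{theorem}\label{sing}
The morphism $\varphi_p$ is an isomorphism from $M_p$ onto the singular scheme of $Q_p$.
\end{theorem}

The proof rests on the fact that the discriminant of $B_x$ is a nonzero multiple of $f^3$. Divisibility will come from Lemma \ref{hecke}, and the main point is the nonvanishing. To establish it we restrict $Q_p$ to the eigenspaces of the Heisenberg group, as was done for the Coble quartic in \cite{vGP}. There we find classical quadratic line complexes in Klein's diagonal form.

\subsection{Restriction to eigenspaces}\label{eigen}
The form $B$ is invariant under all the $P_n$. Since the $b_m$ transform by distinct characters, $B$ is a linear combination of the $b_m^2$ with $m$ odd.

Fix $\eta\ne0$ in $J[2]$. Let $W,W'$ be the eigenspaces of $P_\eta$, with eigenvalues $\zeta,-\zeta$, where $\zeta^2=(-1)^{|\eta|}$. They have dimension four, and are exchanged by any $P_n$ with $\chi(n,\eta)=-1$. On $W$ we have $b_{m+\eta}=\pm\zeta b_m$, and $b_m$ vanishes unless $\chi(m,\eta)=\zeta^2$, that is, unless $m$ and $m+\eta$ have the same parity. There are six pairs $\{m_i,m_i+\eta\}$ of odd characteristics (a Steiner complex), so the restrictions $\beta_i$ of the $b_{m_i}$ form a basis of $\wedge^2W^\vee$. Relation \eqref{plucker} for $n=m_1$ shows that the equation of $G(2,W)$ is
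\begin{equation}\label{klein}
\sum_{i=1}^6\mu_i\beta_i^2=0,\qquad\text{with }\mu_1=-1\text{ and }\mu_i=\chi(m_i,m_1)\text{ for }i>1.
\end{equation}

For $m$ odd, let $A_m$ be the effective divisor in $|\kappa_m|$. The six divisors $A_{m_i}+A_{m_i+\eta}$ belong to the pencil $|K_C\otimes\eta|$. They are pairwise disjoint and do not contain $p$. Let $t:C\to\PP^1$ be the map defined by this pencil, normalized by $t(p)=\infty$. Its values $t_1,\dots,t_6$ on the six divisors are finite and distinct.

\begin{prop}\label{restr}
The restriction of $B$ to $G(2,W)$ is a nonzero multiple of $\sum t_i\mu_i\beta_i^2$.
\end{prop}

\begin{proof}
Choose $a$ with $2a=\eta$ in $J$. Since $a+\eta=-a$, the vector $x=k(a)$ is an eigenvector of $P_\eta$. Translating $a$ by a half-period, we may assume $x\in W$.

By \eqref{BK}, $B_x=h_+h_-$ with $h_\pm=\la k(a\pm e),\cdot\ra$. As $a+e+\eta=-(a-e)$ in $J$, the form $h_-$ is proportional to $h_+\circ P_\eta$. So if we write $h_+=h+h'$, with $h$ vanishing on $W'$ and $h'$ on $W$, then $h_-$ is proportional to $h-h'$. The forms $h_\pm$ are independent, because $2a$ and $2e$ are nonzero in $J$. Hence $h\neq0$, and $B_x$ restricts on $W$ to a nonzero multiple of $h^2$. Moreover $h_\pm(k(a+w))$ is divisible by $\theta(w\mp e)$. This factor vanishes at $w=c-p$, since $p''+c$ and $p'+c$ are effective. Thus
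\begin{equation}\label{hvan}
h(k(a+w))=0\quad\text{for }w\in C-p.
\end{equation}

Let $Y$ be the three-dimensional space of linear forms vanishing on $x$ and on $W'$. It contains $h$. It also contains the forms $g_i=b_{m_i}(x,\cdot)$, because $\chi(m_i,\eta)=\zeta^2$. These forms span $Y$, since the $\beta_i$ span $\wedge^2W^\vee$. Let us pull back $Y$ by the map $C\times C\to\PP(V)$ sending $(c,c')$ to $[k(a+c-c')]$. By \eqref{add}, the function $g_i(k(a+w))$ has the same divisor as $\theta_{m_i}(w)\theta_{m_i+\eta}(w)$. For $m$ odd, the divisor of $\theta_m(c-c')$ is $\Delta+A_m\times C+C\times A_m$, where $\Delta$ is the diagonal \cite{Fay}. Removing the fixed part $2\Delta$, we obtain a linear map
$$r:Y\to H^0(K_C\otimes\eta)^{\otimes2},\qquad r(g_i)=s_i\otimes s_i,$$
where $s_i$ has divisor $A_{m_i}+A_{m_i+\eta}$. The $s_i$ being pairwise independent, $r$ is an isomorphism onto the symmetric tensors. By \eqref{hvan}, $r(h)$ vanishes on $C\times\{p\}$. So $r(h)=s\otimes s$, where $s\ne0$ vanishes at $p$.

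Write $B=\sum\lambda_i\mu_i\beta_i^2$ on $G(2,W)$. In $S^2Y$ we have $\sum\mu_ig_i^2=0$, while $\sum\lambda_i\mu_ig_i^2$ is a nonzero multiple of $h^2$. Applying $r$ and multiplying, we find that $\sum\mu_is_i^4=0$ in $S^4H^0(K_C\otimes\eta)$, and that $\sum\lambda_i\mu_is_i^4$ is a nonzero multiple of $s^4$. Writing $t=s'/s$, we have $s_i=\nu_i(s'-t_is)$ with $\nu_i\neq0$, and these relations become
$$\sum_i\mu_i\nu_i^4t_i^j=0\ \ (0\le j\le4),\qquad \sum_i\lambda_i\mu_i\nu_i^4t_i^j=0\ \ (0\le j\le3),\qquad \sum_i\lambda_i\mu_i\nu_i^4t_i^4\neq0.$$
By Vandermonde, the middle system in the unknowns $\lambda_i$ has a two-dimensional space of solutions. By the first system, this space is spanned by $(1)_i$ and $(t_i)_i$. So $\lambda_i=\alpha t_i+\alpha'$, and the last condition forces $\alpha\ne0$. We conclude with \eqref{klein}.
\end{proof}

\begin{coro}\label{fixed}
Let $\eta,\eta'\in J[2]$ be distinct and nonzero, with $\chi(\eta,\eta')=1$. The four common eigenspaces of $P_\eta$ and $P_{\eta'}$ are points of $G$ that do not belong to $Q_p$.
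\end{coro}

\begin{proof}
The $P_n$ permute these eigenspaces transitively, so they have dimension two. Let $U\subset W$ be one of them. The form $b_m$ vanishes on $U$ unless $\chi(m,\eta)=(-1)^{|\eta|}$ and $\chi(m,\eta')=(-1)^{|\eta'|}$. This leaves four cosets of $\la\eta,\eta'\ra$, and within a coset the restrictions agree up to nonzero scalars. They must give a basis of the bilinear forms on $U$, so exactly one coset gives a skew form. Thus exactly two of the $\beta_i$, say $\beta_i$ and $\beta_j$, are nonzero on $U$. By \eqref{klein} and Proposition \ref{restr}, the value of $B$ at $U$ is a nonzero multiple of $(t_i-t_j)\beta_i^2\neq0$.
\end{proof}

\subsection{The discriminant}

\begin{prop}\label{disc}
The discriminant of $B_x$ is a nonzero multiple of $f(x)^3$. For $x\in\cC^s$ the kernel of $B_x$ is $\Pi_x$. Near such a point there is an analytic frame of $T_{\PP(V)}(-1)$ in which
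\begin{equation}\label{normal}
B_x=y_1^2+y_2^2+y_3^2+y_4^2+f(x)\,(y_5^2+y_6^2+y_7^2).
\end{equation}
\end{prop}

\begin{proof}
By Theorem \ref{exist} and Lemma \ref{hecke}(3), the kernel of $B_x$ contains $\Pi_x$ for $x\in\cC^s$. So the discriminant, which has degree $12$, is a constant multiple of $f^3$.

For $x=\mathbf 1_0$, only the terms with $m'=0$ survive in \eqref{defB}. Hence $B_x$ is diagonal in the basis $(\mathbf 1_\sigma)_{\sigma\ne0}$, with entries $B(\mathbf 1_0,\mathbf 1_\sigma)$. The plane spanned by $\mathbf 1_0$ and $\mathbf 1_\sigma$ is the fixed space of the $P_{(0,n'')}$ with $n''\cdot\sigma=0$. By Corollary \ref{fixed} all the entries are nonzero, and so is the constant.

The discriminant therefore has multiplicity three at each $x\in\cC^s$, so the corank of $B_x$ is exactly three. Near $x$ we can split off a nondegenerate summand of rank four. The complementary summand vanishes along $\cC$, so it is $f$ times a form of rank three whose discriminant is a unit. This gives \eqref{normal}.
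\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
Let $\Sigma$ be the singular scheme of $Q_p$, and let $\tilde\Sigma\subset\tilde Q_p$ be the preimages of $\Sigma\subset Q_p$ in the flag variety $Fl(1,2,V)$. Then $\tilde Q_p\to\PP(V)$ is the quadric bundle defined by the $B_x$, and $\tilde\Sigma$ is its singular scheme. By Proposition \ref{disc}, $\tilde\Sigma$ has no point over the complement of $\cC$. Its open part $\tilde\Sigma^s$ over $\PP(V)\smallsetminus\Kum$ is defined, in the coordinates of \eqref{normal}, by
$$y_1=\dots=y_4=f=y_5^2+y_6^2+y_7^2=0.$$
So $\tilde\Sigma^s$ is a smooth conic bundle over $\cC^s$. Every line in $\Sigma$ is contained in $\cC$, and none is contained in $\Kum$. Hence the smooth morphism $\tilde\Sigma^s\to\Sigma$ is surjective.

The base change of $\varphi_p:M_p\to\Sigma$ by this morphism is the map $H_p^s\to\tilde\Sigma^s$, where $H^s_p\subset H_p$ is the open set on which $E$ is stable. By Lemma \ref{hecke}(3), it sends the fiber $\PP(E_p)$ over each point of $\cC^s$ bijectively onto the corresponding conic. It is thus a bijective morphism of smooth varieties, hence an isomorphism. By descent, so is $\varphi_p:M_p\to\Sigma$.
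\end{proof}

In particular $Q_p$ is normal. Being connected, it is irreducible.

\subsection{Grassmannian self-duality}
We use Chaput's notion of duality \cite{Cha}, as in \cite[Section 5.3]{BBFM}. At a smooth point $U$ of $Q_p$, with basis $x,y$, the differential of $B$ is an element of $\Hom(V/U,U)$. Its kernel is the annihilator of
$$U'=\CC\,\partial_xB(x,y)+\CC\,\partial_yB(x,y)\subset V^\vee\simeq V.$$
When $U'$ is generically a plane, the Grassmannian dual of $Q_p$ is the image of $U\mapsto U'$.

\begin{theorem}\label{dual}
The map $U\mapsto U'$ is a birational involution of $Q_p$. In particular $Q_p$ is Grassmannian self-dual.
\end{theorem}

For $x\notin\cC$, let $R_x=f(x)B_x^{-1}:x^\perp\to V/\CC x$. This defines a rational section of $S^2T_{\PP(V)}$. By \eqref{normal} it is regular outside $\Kum$, hence everywhere, and $R_x\in S^2\Pi_x$ for $x\in\cC^s$. Choose a biquadratic form $R$ on $V\times V$ such that $R(x,\xi)=\la\xi,R_x\xi\ra$ whenever $\la x,\xi\ra=0$.

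\begin{lemma}\label{symm}
The form $R$ can be chosen symmetric.
\end{lemma}

\begin{proof}
In an affine chart, the vector field $R_x(df_x)$ vanishes on $\cC$, since $\Pi_x\subset T_x\cC$. So it is divisible by $f$, and vanishes to order two along $\Kum$. At a smooth point $x$ of $\Kum$, this says that $R_x$ kills the image of the Hessian of $f$, which is the conormal space of $\Kum$. Therefore $R_x\in S^2T_x\Kum$.

We obtain a section of $S^2T_J$ outside $J[2]$, which must be constant. In other words, there is a quadratic form $\rho$ on $(\CC^3)^\vee$ such that $R(k(a),\xi)=\rho\big(d_a\la k(a),\xi\ra\big)$ whenever $\la k(a),\xi\ra=0$. In particular, by \eqref{add},
$$R(k(a),k(b))=\theta(a-b)^2\,\rho\big(d\theta(a+b)\big)\qquad\text{if }\theta(a+b)=0.$$
This expression is symmetric in $a$ and $b$. As $k$ is even, $R(k(a),k(b))-R(k(b),k(a))$ is thus divisible by $\theta(a+b)\theta(a-b)=\la k(a),k(b)\ra$. The quotient is a section of $\cO(2\Theta)\boxtimes\cO(2\Theta)$, hence is bilinear in $k(a),k(b)$. Since $\Kum$ lies on no quadric, $R(x,\xi)-R(\xi,x)$ is divisible by $\la x,\xi\ra$, and we may symmetrize $R$.
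\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Put $\xi=B_x(y)=\frac12\partial_yB(x,y)$. We have identically
\begin{equation}\label{leg}
\la x,\xi\ra=0,\qquad\la y,\xi\ra=B(x,y),\qquad R(x,\xi)=f(x)B(x,y).
\end{equation}
Consider the open subset $\Omega\subset\tilde Q_p$ where $f(x)f(\xi)\ne0$. It is not empty: for general $x$, the point $\xi$ runs through a quadric in $\PP(x^\perp)$, whereas $\cC\cap\PP(x^\perp)$ is an integral quartic. The map $(x,y)\mapsto(x,\xi)$ identifies $\Omega$ with the locus in $\PP(V)\times\PP(V)$ where $\la x,\xi\ra=R(x,\xi)=0$ and $f(x)f(\xi)\neq0$. By Lemma \ref{symm} this locus is symmetric. So we get an involution $(x,y)\mapsto(\xi,y')$ of $\Omega$, where $y'=B_\xi^{-1}(x)$. It remains to check that $\xi$ and $y'$ span $U'$.

By the definition and the symmetry of $R$,
$$\partial_\xi R\equiv2f(x)\,y\mod x,\qquad\partial_xR\equiv2f(\xi)\,y'\mod\xi.$$
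At a point of $\Omega$, differentiate \eqref{leg} with respect to $x$ in a direction $u\in\xi^\perp$. The first two identities give $\la x,\dot\xi\ra=0$ and $\la y,\dot\xi\ra=\la\partial_xB,u\ra$. The third one then gives
$$\la\partial_xR,u\ra+2f(x)\la\partial_xB,u\ra=f(x)\la\partial_xB,u\ra.$$
Hence $2f(\xi)\,y'\equiv-f(x)\,\partial_xB$ modulo $\xi$, which is the required statement.
\end{proof}

\section{Del Pezzo surfaces and four-forms}

In this section we give an algebraic equation for $Q_p$, and compare it with the Pfaffian quadrics. The description of pointed plane quartics by the root system $E_7$, additive at a flex and multiplicative at a general point, comes from \cite{Loo}; see also \cite{Tho13,Tho16}.

\subsection{The $56$ lines}
Let $S$ be the double cover of $\PP^2$ branched along $C$, a del Pezzo surface of degree two. Over the bitangent with characteristic $m$ lie two lines $l,\bar l$, with $l+\bar l=-K_S$. Both cut out $A_m$ on the ramification curve $C\subset S$, and we write $m=m(l)$. The restriction map $K_S^\perp\to J[2]$ carries the intersection form modulo two to the Weil pairing \cite[Chapter IX]{DO}.

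\begin{lemma}\label{signs}
There are signs $\varepsilon(l)=-\varepsilon(\bar l)$ such that, for $l,l'$ over distinct bitangents,
$$\varepsilon(l)\varepsilon(l')=(2\,l\cdot l'-1)\,\chi(m(l),m(l')).$$
The sections $X_l=\varepsilon(l)\,b_{m(l)}^2$ of $\cO_G(2)$ satisfy $\sum_l(l\cdot\gamma)X_l=0$ for all $\gamma\in\Pic(S)\otimes\CC$.
\end{lemma}

\begin{proof}
Let $\psi(l,l')$ be the right-hand side of the displayed formula; it is a sign, and $\psi(\bar l,l')=-\psi(l,l')$. For the first claim it suffices to check that $\psi(l_1,l_2)\psi(l_2,l_3)\psi(l_3,l_1)=1$ for lines over three distinct bitangents. Let $n=\sum_{i<j}l_i\cdot l_j$. The product of the three factors $2\,l_i\cdot l_j-1$ is $(-1)^{n+1}$. The product of the three Weil pairings is $(-1)^{(l_1-l_2)\cdot(l_1-l_3)}=(-1)^{n+1}$ as well.

When $\gamma$ is a line, the second claim is \eqref{plucker} for the characteristic $m(\gamma)$, multiplied by $\varepsilon(\gamma)$. The general case follows, since the lines span $\Pic(S)$.
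\end{proof}

Suppose that $p$ is not special, and let $\Gamma\in|-K_S|$ be the preimage of the tangent line at $p$. It is an integral rational curve, with a cusp at $p$ if $p$ is a flex, and a node otherwise. Choose a coordinate $z$ on its normalization as follows. In the nodal case, the node is $\{0,\infty\}$ and the covering involution is $z\mapsto1/z$. In the cuspidal case, the cusp is $\infty$ and the involution is $z\mapsto-z$. Since $l\cdot\Gamma=1$, each line $l$ meets $\Gamma$ in a single smooth point $z_l$.

\begin{theorem}\label{dP}
The quadric $Q_p$ has equation $\sum_lz_lX_l=0$ if $p$ is not a flex, and $\sum_lz_l^3X_l=0$ if $p$ is a flex.
\end{theorem}

\begin{proof}
Let $B'$ be the proposed equation. We first compare $B'$ and $B$ on an eigenspace $W$ of $P_\eta$, with the notation of Section \ref{eigen}. Two lines with $l\cdot l'=1$ and $m(l)+m(l')=\eta$ define a conic bundle $|l+l'|$, which cuts out the pencil $|K_C\otimes\eta|$ on $C$. It therefore extends $t$ to a map $S\to\PP^1$. Its six singular fibers $l_i+l'_i$ lie over the $t_i$, and we may assume $m(l_i)=m_i$, $m(l_i')=m_i+\eta$. Lemma \ref{signs} gives $\varepsilon(l_i)\varepsilon(l_i')=\zeta^2$ and $\varepsilon(l_i)\varepsilon(l_1)=-\mu_i$. So on $G(2,W)$,
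\begin{equation}\label{XW}
X_{l_i}=X_{l'_i}=-X_{\bar l_i}=-X_{\bar l'_i}=-\varepsilon(l_1)\,\mu_i\beta_i^2,
\end{equation}
and the other $X_l$ vanish.

The function $t$ has degree two on $\Gamma$, and the singular point $p$ accounts for all its poles. After an affine change of $t$, we have $t=z+c/z$ in the nodal case and $t=z^2-cz$ in the cuspidal case, for a constant $c$. The fiber over $t_i$ consists of $z_{l_i}$ and $z_{l'_i}$. In the nodal case their product is $c$ and their sum is $t_i$. In the cuspidal case their sum is $c$ and their product is $-t_i$. By \eqref{XW}, the restriction of $B'$ to $G(2,W)$ is, respectively,
\begin{equation}\label{BW}
(1-c^{-1})\sum t_iX_{l_i}\qquad\text{or}\qquad 2\sum(c^3+3ct_i)X_{l_i}=6c\sum t_iX_{l_i}.
\end{equation}
Proposition \ref{restr} shows that $B'=\alpha_\eta B$ on $G(2,W)$ for some $\alpha_\eta\in\CC$. By Heisenberg invariance the same holds on $G(2,W')$. By Corollary \ref{fixed}, $\alpha_\eta=\alpha_{\eta'}$ when $\chi(\eta,\eta')=1$. Any two elements of $J[2]$ are orthogonal to a common nonzero element, so $\alpha=\alpha_\eta$ does not depend on $\eta$.

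Next we show that $B'=\alpha B$. Write $B'-\alpha B=\sum d_lX_l$ with $d_{\bar l}=-d_l$. By \eqref{klein} and \eqref{XW}, for each conic bundle the sum $d_{l_i}+d_{l'_i}$ does not depend on $i$. View $S$ as the blow-up of seven points of a plane, with exceptional curves $\sE_i$, lines $\sL_{ij}$ through two of the points, and hyperplane class $\sH$. Using Lemma \ref{signs} with $\gamma\in K_S^\perp\otimes\CC$, we may assume that $d$ vanishes on the $\sE_i$. The fibers $\sL_{ij}+\sE_j$ of $|\sH-\sE_i|$ show that $d$ takes a constant value $d_0$ on the $\sL_{ij}$. The fibers $\sL_{12}+\sL_{34}$ and $\bar\sL_{67}+\sE_5$ of $|2\sH-\sE_1-\dots-\sE_4|$ give $2d_0=-d_0$. Hence $d=0$.

Finally, suppose $\alpha=0$. Then \eqref{BW} shows that $z_lz_{l'}=1$, respectively $z_l+z_{l'}=0$, whenever $l\cdot l'=1$. Since $\sE_1$ and $\sE_2$ both meet $\sL_{12}$, we get $z_{\sE_1}=z_{\sE_2}$. This is absurd, because $\sE_1$ and $\sE_2$ are disjoint.
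\end{proof}

\subsection{Stable four-forms}
A four-form $v\in\wedge^4V^\vee\simeq\wedge^4V$ defines, for each plane $U$ with basis $x,y$, a skew form $\omega=v(x,y,\cdot,\cdot)$ on $V/U$. The loci $Q(v)$ and $D(v)$ are defined by its Pfaffian and by its $4\times4$ Pfaffians, respectively.

We need the following facts on the grading $\mathfrak e_7=\fsl(V)\oplus\wedge^4V$. The Heisenberg invariant four-forms make up a Cartan subspace $\fh$, of dimension seven (\cite[Remark 4.2]{RSSS}, \cite[Section 3.4]{BBFM}). An $\SL(V)$-orbit is closed if and only if it meets $\fh$. A point of $\fh$ is stable, that is, has a finite stabilizer, if and only if it lies on none of the $63$ reflection hyperplanes \cite{Vin,Tho13}.

Fix $S$ as above. For $\gamma\in K_S^\perp\otimes\CC$ and $m$ odd, let $\gamma_m=\varepsilon(l)\,l\cdot\gamma$, where $l$ is either line with $m(l)=m$. By Lemma \ref{signs} the quadric $\sum\gamma_mb_m^2$ contains $G$. This means that
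$$v_\gamma(x,y,x',y')=\sum_{m\ \mathrm{odd}}\gamma_m\,b_m(x,y)\,b_m(x',y')$$
is alternating. The map $\gamma\mapsto v_\gamma$ is injective, hence an isomorphism onto $\fh$.

\begin{lemma}\label{pf}
The locus $Q(v_\gamma)$ has equation $\sum_l(l\cdot\gamma)^3X_l=0$.
\end{lemma}

\begin{proof}
The contraction of $v_\gamma\wedge\omega\wedge\omega$ by $x$ and $y$ is $\omega^3$. So the Pfaffian is proportional to $v_\gamma\wedge\omega\wedge\omega$, where $\omega=\sum\gamma_mb_m(x,y)\,b_m$. By Heisenberg invariance, $v_\gamma\wedge b_m\wedge b_n=0$ for $m\ne n$. For $m$ odd, $P_m$ is an orthogonal complex structure, so $b_m\wedge b_m$ is an eigenvector of the Hodge star with eigenvalue $\Pf(P_m)=\pm1$. The $b_m$ are orthogonal of square norm four in $\wedge^2V^\vee$, so the scalar product of $v_\gamma$ with $b_m\wedge b_m$ is $16\gamma_m$. Thus the Pfaffian is proportional to $\sum\Pf(P_m)\gamma_m^3\,b_m^2$.

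Now the simple group $\GL_3(\FF_2)$ acts on the basis of $V$ by even permutations, and it permutes the $28$ odd forms $b_m$ transitively, with no signs. So $\Pf(P_m)$ does not depend on $m$.
\end{proof}

\begin{theorem}\label{fourform}
If $p$ is an ordinary flex of a smooth plane quartic, then $Q_p=Q(v)$ for a stable four-form $v$. Up to $\SL(V)$, every stable four-form arises in this way. Moreover $D(v)=D_p\simeq M_p$ as schemes.
\end{theorem}

\begin{proof}
An ordinary flex is not special. On the cuspidal curve $\Gamma$, adding up the values of $z$ on a divisor defines a homomorphism $\Pic(\Gamma)\to\CC$. The induced map on $\Pic(S)$ kills $l+\bar l$. Hence $z_l=l\cdot\gamma$ for some $\gamma\in K_S^\perp\otimes\CC$, and $Q_p=Q(v_\gamma)$ by Theorem \ref{dP} and Lemma \ref{pf}.

By Proposition \ref{disc}, the stabilizer of $v_\gamma$ preserves $\cC$, hence $\Kum$. An element of its Lie algebra induces a vector field on $J$ that is invariant under $-1$, hence zero. Since $\Kum$ is irreducible and spans $\PP(V)$, this element is a scalar, so it vanishes. Thus $v_\gamma$ is stable.

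Conversely, let $\gamma\in K_S^\perp\otimes\CC$ be orthogonal to no root. Parametrize a cuspidal plane cubic so that three points are collinear if and only if their parameters add up to $\sH\cdot\gamma$. By the assumption on $\gamma$, the seven points with parameters $\sE_i\cdot\gamma$ are distinct, no three are collinear and no six lie on a conic. Their blow-up is a del Pezzo surface $S'$ of degree two. The strict transform of the cubic is a cuspidal anticanonical curve, so it lies over the tangent at an ordinary flex of the branch quartic, and $z_l=l\cdot\gamma$ for every line $l$. Configurations of seven points in general position form a connected space. Transporting our symplectic basis along a path, we can arrange that $m(l)$ and $\varepsilon(l)$ are the same for $S'$ as for $S$. So $v_\gamma$ arises from an ordinary flex, and in particular it is stable. The $63$ reflection hyperplanes of $\fh$ are therefore among the $63$ hyperplanes orthogonal to the roots of $K_S^\perp$, and the two arrangements coincide. We have thus obtained every stable point of $\fh$.

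Finally, the Pfaffian and its derivatives belong to the ideal of $4\times4$ Pfaffians. So $D(v)$ is a closed subscheme of the singular scheme of $Q(v)$, which is the smooth connected sixfold $D_p$ by Theorem \ref{sing}. It is nonempty for general $v$ \cite{BBFM}, hence for all $v$, and its codimension in $G$ is at most six. Therefore $D(v)=D_p$.
\end{proof}

\section{Hyperelliptic curves}

Let $C$ be hyperelliptic, with involution $\iota$, and choose the symplectic basis so that $\kappa_0$ is the $g^1_2$. Then $\vartheta$ is a double cover of a smooth quadric $\QQ^6$, with covering involution $\iota^*$ \cite{DR,Bea88}. Since $\theta_0(0)$ is the only vanishing even theta constant, the equation of $\QQ^6$ is $\la x,x\ra=0$. Its tangent lines form the quadratic section
$$B_0(x,y)=\la x,x\ra\la y,y\ra-\la x,y\ra^2=0.$$
This section is singular along the ninefold of lines contained in $\QQ^6$, which contains $D_p$.

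\begin{theorem}\label{hyper}
If $p$ is not a Weierstrass point, $\{B_0=0\}$ is the only quadratic section singular along $D_p$. If $p$ is a Weierstrass point there are others, and all of them are singular along a smooth sevenfold containing $D_p$.
\end{theorem}

\begin{proof}
We claim that $H^0(\End_0E\otimes\kappa_0)=0$ for general $E\in\SU_C(2)$. Take standard generators of $\pi_1(C)$ inducing our symplectic basis. Send two of the three $b$-cycles to the quaternions $i$ and $j$, and the other generators to $1$. This irreducible unitary representation defines a stable bundle $E$, and $\End_0E$ is the sum of three nonzero points of $J[2]$ of the form $(0,m'')$. The corresponding theta characteristics are even and distinct from $\kappa_0$, so they have no sections. The claim follows by semicontinuity.

From now on $E$ is general, so that $\vartheta$ identifies $H^1(\End_0E)$ with the tangent space to $\QQ^6$ at $[x]=\vartheta(E)$. Let $B'$ be a quadratic section singular along $D_p$.

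Suppose that $p\neq\iota p$. The Hecke lines at $p$ through $\iota^*E$ are the Hecke lines at $\iota p$ through $E$. So the kernel of $B'_x$ contains the images of $\delta_p$ and $\delta_{\iota p}$. Since $\kappa_0=\cO_C(p+\iota p)$, our claim shows that these images span the tangent space $x^\perp/\CC x$. Hence $B'(x,y)=\lambda\la x,y\ra^2$ for $[x]\in\QQ^6$, where $\lambda$ is a regular function on $\QQ^6$, that is, a constant. Then $B'+\lambda B_0=\la x,x\ra\,q(y)$ for a quadratic form $q$, and setting $y=x$ gives $q=0$.

Suppose that $p=\iota p$. Consider the seven odd characteristics $m$ with $\kappa_m=\cO_C(p+w)$, where $w\neq p$ is a Weierstrass point. Each of these $b_m$ vanishes on $D_p$ (compare \cite{Bea91}). Indeed, we can deform $C$ to a plane quartic, together with $\kappa_m$, the point $p$ of its divisor and any given $F\in M_p$, and apply the last statement of Theorem \ref{exist}. In particular the $b_m^2$ are singular along $D_p$.

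Let $Z\subset G$ be the reduced common zero locus of these seven forms. The sum of two of our characteristics is odd, so the seven $P_m$ anticommute and make $V$ the spin representation of $\mathrm{Spin}_7$. The span of the $P_mx$ is $x^\perp$ if $[x]\notin\QQ^6$. It has dimension four if $[x]\in\QQ^6$, since $x$ is then a pure spinor. Thus the universal line over $Z$ is a $\PP^2$-bundle over $\QQ^6$. Consequently $Z$ is a smooth sevenfold with Picard group $\ZZ\cO_Z(1)$.

By our claim $\delta_p$ is injective, so the lines of $D_p$ cut out a smooth conic on the general fiber of this $\PP^2$-bundle. Hence $D_p\in|\cO_Z(2)|$. As $B'$ vanishes doubly along $D_p$, it vanishes on $Z$. Its differential is then a section of $\Omega_G(2)|_Z$ vanishing on $D_p$, that is, a section of $\Omega_G|_Z\subset V^\vee\otimes\cU|_Z$, where $\cU$ is the tautological bundle. The lines of $Z$ have no common point, so $H^0(Z,\cU)=0$, and $B'$ is singular along $Z$.
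\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{genus}
In any genus $g\ge2$, Hecke lines define a morphism $\varphi_p:M_p\to G(2,2^g)$, and the canonical bundle of $M_p$ is $\varphi_p^*\cO(-2)$ \cite{Bea91,Ram}. Suppose that $\varphi_p$ is an isomorphism onto the singular scheme of a quadratic section, and let $N$ be the normal bundle. As in \cite[Section 3]{Alu} and \cite[Section 2.1]{PRRS}, the Hessian gives an isomorphism $N\simeq N^\vee(2)$. So the degree $2^g-2$ of $N$ must equal its rank $2^{g+1}-3g-1$, which forces $g=3$. Theorem \ref{main}(1) therefore lists all the pointed curves of genus at least two with this property.
\end{remark}

\end{document}
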